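\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbf I}\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}\newcommand{\vf}{\varphi}\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\ran}{\operatorname{Ran}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A dimension-free Corona Theorem]{A dimension-free Operator Corona Theorem and analytic projections of almost full rank}
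\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's Corona Theorem is false for operator-valued functions, and for matrices its constants grow exponentially with the dimension. We show that both defects disappear if an arbitrarily small proportion of the rank is given up. Let $F$ be a contractive analytic operator function in the disk having $r$ singular values at least $\delta$ at every point. If $r$ is large or infinite, then an identity operator of rank at least $(1-\e)r$ equals $GFX$, with $G$ and $X$ analytic and bounded in terms of $\delta$ and $\e$ only. No curvature or compactness assumption is made. For Corona data with $n$ columns and fixed small $\delta$, giving up $m$ dimensions, $C(\delta)\log n\le m\le n/4$, reduces the worst constant from $e^{\Theta(n)}$ to $e^{\Theta(n/m)}$. It follows that an arbitrarily small perturbation of Corona data of proportional codimension has a left inverse with a dimension-free bound.
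\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{itemize}
\item[$\D$, $\T$] the unit disk and the unit circle; the length of $\T$ is normalized to be $1$;
\item[$\Delta$] the operator $\partial\db$;
\item[$\Id$, $\Id_\ell$] the identity operator, and the identity of an $\ell$-dimensional space;
\item[$|A|$, $|A|_2$] the operator norm and the Hilbert--Schmidt norm;
\item[$s_r(A)$] the $r$th singular value, $\inf\{|A-B|:\rank B<r\}$; the limit $s_\infty(A)$ is the essential norm;
\item[$A^\dagger$] $(A^*A)^{-1}A^*$ if $A$ is bounded below, $A^*(AA^*)^{-1}$ if $A$ is onto;
\item[$H^\infty_{E_*\to E}$] bounded analytic functions in $\D$ whose values are operators from $E_*$ to $E$, with $\|F\|_\infty:=\sup_\D|F|$;
\item[$C$, $c$] positive absolute constants, which may change at each occurrence, also in exponents.
\end{itemize}
Hilbert spaces are separable. We always assume $\delta,\e\in(0,1/2]$.

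\setcounter{section}{-1}
\section{Introduction and Main Results}

Let $F\in H^\infty_{E_*\to E}$. The Operator Corona Problem of Sz.-Nagy concerns the relation between the Bezout equation
\begin{equation}\label{B}\tag{B}
GF\equiv\Id,\qquad G\in H^\infty_{E\to E_*},
\end{equation}
and the local condition, which we normalize as
\begin{equation}\label{C}\tag{C}
\delta^2\Id\le F(z)^*F(z)\le\Id\qquad\forall z\in\D.
\end{equation}
For a finite column, \eqref{C} implies \eqref{B} by Carleson's theorem \cite{Car}. The Fuhrmann--Vasyunin Theorem \cite{Fuh,Tol} says that it does so whenever $n=\dim E_*<\infty$, for any $E$, with a bound for $\|G\|_\infty$ depending only on $n$ and $\delta$. Up to a factor $Cn\log(1/\delta)$ this bound can be taken to be $\delta^{-n-1}$, see \cite{Trent,TW1}. Treil showed that the implication is false for $n=\infty$ \cite{Tr1}, and that exponential growth in $n$ does occur \cite{Tr2}.

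\subsection{Motivations}
Because of Treil's examples, the known results in infinite dimensions add a hypothesis to \eqref{C}. For instance, one can assume that $F$ is a Hilbert--Schmidt perturbation of a left invertible function \cite{Tr3}, or that $F(\D)$ is relatively compact \cite{Bru}. Treil and Wick \cite{TW2} found a geometric hypothesis. If $\Pi(z)$ is the orthogonal projection onto $\ran F(z)$ and $|\partial\Pi|^2\le\Delta\vf$ for a bounded $\vf$, then there is a bounded analytic projection onto $\ran F$, and \eqref{B} is solvable. A related curvature criterion for abstract bundles is due to Berndtsson and Rosay \cite{BR}. For general data with $n$ columns, however, $\vf$ has size of order $n$, and the estimate is again exponential.

So one would like to know what \eqref{C} gives by itself, with constants that do not see the dimension. Is the obstruction to \eqref{B} spread over the whole bundle $\ran F$, or is it carried by a small part of it? We prove that it is carried by an arbitrarily small part, and we find how the size of this part is related to the norm of the solution.

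The statements resemble the restricted invertibility principle of Bourgain and Tzafriri \cite{BT}, a version of which for continuous matrix functions is in \cite{Fan}. The difficulty here is of another kind. Each operator $F(z)$ is already as invertible as we wish, and the issue is to invert analytically in $z$, uniformly over infinitely many scales.

\subsection{Main Results}
We replace \eqref{B} by the equation
\begin{equation}\label{B1}\tag{B1}
GFX\equiv\Id_\ell,\qquad X\in H^\infty_{\C^\ell\to E_*},\quad G\in H^\infty_{E\to\C^\ell},
\end{equation}
where $\C^\infty$ stands for the infinite dimensional Hilbert space. If it holds, then $FXG$ is a bounded analytic projection onto a sub-bundle of rank $\ell$ contained in $\ran F$. An obvious consequence of \eqref{B1} is the local condition $s_\ell(F(z))\ge(\|G\|_\infty\|X\|_\infty)^{-1}$. The main result is a converse.

\begin{thm}[Main Result]\label{main}
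There are $K=K(\delta,\e)$ and $r_0=r_0(\delta,\e)$ with the following property. Let $E_*$, $E$ be any Hilbert spaces, let $r_0\le r\le\infty$, and let $F\in H^\infty_{E_*\to E}$ satisfy
\begin{equation}\label{C1}\tag{C1}
|F(z)|\le1,\qquad s_r(F(z))\ge\delta\qquad\forall z\in\D.
\end{equation}
Then \eqref{B1} has a solution with $\ell\ge(1-\e)r$ and $\|G\|_\infty\|X\|_\infty\le K$.
\end{thm}

The essential case is that of condition \eqref{C}, and there we have a precise estimate.

\begin{thm}[Matrix Corona Theorem with a defect]\label{rate}
Let $F\in H^\infty_{\C^n\to E}$ satisfy \eqref{C}, and let $m$ be an integer, $\delta^{-C}\log 2n\le m<n$. Then \eqref{B1} has a solution with $\ell=n-m$ and
\[
\|G\|_\infty\|X\|_\infty\le\exp\bigl(\delta^{-C}n/m\bigr).
\]
\end{thm}

In this situation $(XG)F$ is a projection of rank $n-m$, so $XG$ solves \eqref{B} up to an error of rank $m$. The order $n/m$ is correct even for this weaker conclusion.

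\begin{prop}\label{lower}
For $\delta\le1/12$ and every $n$ there is $F\in H^\infty_{\C^n\to\C^{n+1}}$ satisfying \eqref{C} such that, for $0\le m<n$, any bounded analytic $G$ with $\rank(GF-\Id)\le m$ in $\D$ has $\|G\|_\infty\ge(3\delta)^{1-n/(m+1)}$.
\end{prop}

If the codimension is proportional to the dimension, the exponential growth in the original equation \eqref{B} turns out to be unstable.

\begin{cor}\label{pert}
Let $F\in H^\infty_{\C^n\to\C^{n+d}}$ satisfy \eqref{C}, and let $d\ge\e n$. For every $\eta\in(0,1]$ there are bounded analytic $F_\eta$ and $G_\eta$ such that
\[
\|F_\eta-F\|_\infty\le\eta,\qquad G_\eta F_\eta\equiv\Id_n,\qquad\|G_\eta\|_\infty\le K(\delta,\e)/\eta.
\]
\end{cor}

The case $r=\infty$ shows that the original form of the Corona Theorem, namely density of the disk in the space of maximal ideals, remains true for operator functions.

\begin{cor}\label{ideals}
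If $\dim E=\infty$, every maximal two-sided ideal of $H^\infty_{E\to E}$ has the form $\{F:\lim_{\mathcal U}s_\infty(F(z))=0\}$ for an ultrafilter $\mathcal U$ on $\D$.
\end{cor}

\begin{rem}
These results are not a criterion for \eqref{B} itself. Also, we do not know whether the restriction $m\ge\delta^{-C}\log2n$ is needed in Theorem \ref{rate}, or whether $\delta^{-C}$ in the exponent can be replaced by $C\log(1/\delta)$.
\end{rem}

The idea of the proof of Theorem \ref{rate} is as follows. We cut the disk into pieces on which $F$ varies by about $\sqrt m$ in the Hilbert--Schmidt norm. The Carleson constant of this decomposition is of order $n/m$ rather than $n$. Such a variation is far too large for a Neumann series, but after $m$ random rows are added to $F$, an explicit formula gives a local left inverse with high probability. No constant choice of the rows need work in the whole disk, so in Section \ref{s2} we develop a way of making random choices depend analytically on $z$. The local inverses are then glued by a maximum principle in the quotient bundle.

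\section{Decompositions of the Disk}\label{s1}

The material of this section is essentially classical. It comes from Jones' solution of the $\db$-equation \cite{Jones} and from the corona construction, see \cite[Ch.~VIII]{Gar}. We prove it in the form we need.

The letters $I,J,P,Q$ denote dyadic arcs of $\T$. Put
\[
W_Q:=\{\rho\zeta:\ \zeta\in Q,\ |Q|/2<1-\rho\le|Q|\},\qquad S(Q):=\bigcup_{J\subset Q}W_J,
\]
and let $z_Q\in W_Q$ be $1-|Q|$ times the midpoint of $Q$. Two arcs are \emph{neighbors} if the closures of their boxes meet. Let $W_Q^*$ and $W_Q^{**}$ be the neighborhoods of $W_Q$ of radii $c|Q|$ and $2c|Q|$, with $c$ so small that they meet only the closed boxes of the neighbors of $Q$. For numbers $a_Q\ge0$ let
\[
[a]:=\sup_I|I|^{-1}\sum_{Q\subset I}a_Q|Q|.
\]
A family of arcs is identified with its indicator. If $\T\in\cS$, we write $\pi_\cS(Q)$ for the smallest arc of $\cS$ containing $Q$. The \emph{region} of $P\in\cS$ is the union of the $W_Q$ with $\pi_\cS(Q)=P$. We fix a linear order $\prec$ on the arcs in which longer arcs come first.

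\subsection{Jones' Functions}
Put $\kappa_J(z):=|J|/(1-\bar z_Jz)$. Then $|\kappa_J|\le1$ and
\[
|\kappa_J(z)|^2\le\re\kappa_J(z)\le\frac{|J|}2+\frac{|J|(|J|+1-|z|)}{|1-\bar z_Jz|^2}.
\]
Grouping the arcs $J$ according to their ancestors of length $|Q|$, we get
\begin{equation}\label{basic}
\sum_{|J|\le|Q|}a_J\re\kappa_J(z)\le C[a],\qquad z\in W_Q^*.
\end{equation}

\begin{lm}\label{jones}
Let $[a]\le L$, $L\ge1$, and put $\vf_I:=\kappa_I^2\exp(-L^{-1}\sum_{J\succeq I}a_J\kappa_J)$.
\begin{enumerate}
\item $\sum_Ia_I|\vf_I|\le L$ in $\D$, and $|\vf_I|\ge c$ on $W_I^*$.
\item If $\omega$ is a continuous function with values in a Banach space and $|\omega|\le a_I/|I|$ on each $W_I$, then $\db w=\omega$ has a solution with $\sup_\D|w|\le CL$.
\item There is a continuous $u$ with $-CL\le u\le0$ and $\Delta u=\sum_I a_I|I|^{-2}1_{W_I}$.
\item Let $a$ be the indicator of a family $\Lambda$, let $0<t\le1/2$, and let $p:=\lceil9Lt^{-1}\log(1/t)\rceil$. For each $J\in\Lambda$ there is a set $\cN(J)$ of fewer than $p$ earlier arcs of $\Lambda$, determined by the part of $\Lambda$ preceding $J$, such that
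\[
I\in\Lambda,\quad I\prec J,\quad |\vf_I(z)|,|\vf_J(z)|>t\ \text{ for some }z\quad\Longrightarrow\quad I\in\cN(J).
\]
Hence $\Lambda$ can be colored with $p$ colors so that two functions of the same color never exceed $t$ in modulus at the same point.
\end{enumerate}
\end{lm}

\begin{proof}
With $x_J:=L^{-1}a_J\re\kappa_J(z)$ we have
\[
\sum_Ia_I|\vf_I(z)|\le L\sum_Ix_I\exp\Bigl(-\sum_{J\succeq I}x_J\Bigr)\le L\int_0^\infty e^{-x}dx.
\]
The lower bound in (1) follows from \eqref{basic}. For (2) take
\[
w(z):=\frac1\pi\sum_I\int_{W_I}\frac{\vf_I(z)}{\vf_I(\zeta)}\,\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta);
\]
the $I$th term is at most $Ca_I|\vf_I(z)|$. For (3) take the Green potential. A fixed hyperbolic neighborhood of $z$ contributes at most $CL$, since $a_I\le L$. The rest contributes at most $C\sum_I a_I|I|(1-|z|)|1-\bar z_Iz|^{-2}\le CL$.

To prove (4), put $D_J:=\{|\kappa_J|^2>t\}$. Let $\cN(J)$ consist of the last $p-1$ arcs $I\prec J$ of $\Lambda$ such that $|\kappa_I|^2\ge t/9$ on all of $D_J$, or of all such arcs if there are fewer. Suppose that $I\prec J$ and $|\vf_I(z)|,|\vf_J(z)|>t$. Then $z\in D_I\cap D_J$. The diameter of $D_J$ is at most $2|J|/\sqrt t\le2|I|/\sqrt t$, so $|\kappa_I|^2\ge t/9$ on $D_J$. If $I\notin\cN(J)$, at least $p$ arcs $I'\succeq I$ of $\Lambda$ have $\re\kappa_{I'}(z)\ge t/9$. Then $|\vf_I(z)|\le e^{-pt/(9L)}\le t$, a contradiction. Finally, color the arcs in order, giving $J$ a color not used in $\cN(J)$.
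\end{proof}

We will also use a form of Hall's lemma. Let $v\ge0$ be superharmonic, and let $v\ge A$ on $\overline W_Q$ for all $Q$ in a family of subarcs of $I$. Then
\begin{equation}\label{hall}
\Bigl|\bigcup Q\Bigr|\le C|I|\,v(z_I)/A.
\end{equation}
Indeed, we may assume that the family is finite and disjoint. Its Green potential $u$ from (3) satisfies $-u\le C$ and $-u(z_I)\ge c\sum|Q|/|I|$, and $-u\le Cv/A$ by the maximum principle.

\subsection{Partitions of Unity}
Our partitions of unity $\{\chi_j\}$ in $\D$ are smooth, non-negative and locally finite, and no point lies in more than $C_0$ supports, $C_0$ being an absolute constant. A partition has \emph{cost} at most $L$ if
\[
\sum_j\bigl(|Q||\nabla\chi_j|+|Q|^2|\Delta\chi_j|\bigr)\le b_Q\quad\text{on }W_Q,\qquad[b]\le L.
\]
Fix a partition $\{\eta_Q\}$ with $\supp\eta_Q\subset W_Q^*$ and $|\nabla^i\eta_Q|\le C|Q|^{-i}$, $i=1,2$.

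For a family $\cS\ni\T$, let $\partial\cS$ consist of the arcs having a neighbor with a different value of $\pi_\cS$. Then $[\partial\cS]\le C[\cS]$. Indeed, if $Q\in\partial\cS$, then $\overline W_Q$ meets the boundary of $S(P)$ for some $P\in\cS$, and for a given $P$ such arcs $Q$ have total length at most $C|P|$. If moreover $Q\subset I$, then either $|P|\le|I|$ and $P\subset3I$, or $\overline W_Q$ meets the boundary of $S(I)$. Consequently the partition
\begin{equation}\label{rho}
\rho_P:=\sum_{\pi_\cS(Q)=P}\eta_Q,\qquad P\in\cS,
\end{equation}
has cost at most $C[\cS]$.

A cover of $\D$ by sets, called \emph{cells}, is \emph{$\Xi$-tame} ($\Xi\ge2$) if there is a family $\cS\ni\T$ with $[\cS]\le\Xi$, each region of which meets at most $\Xi$ cells. The pairwise intersections of the cells of a $\Xi$-tame and a $\Xi'$-tame cover form a $\Xi\Xi'$-tame cover, as one sees by taking the union of the two families.

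\begin{lm}\label{part}
Let $f$ be an analytic function with values in a Hilbert space, $\|f\|_\infty\le1$, and let $0<s\le1$. There is a partition of unity $\{\chi_j\}$ of cost at most $Cs^{-2}$ whose supports form a $Cs^{-2}$-tame cover, and such that each set $f(\supp\chi_j)$ has diameter at most $s$.
\end{lm}

\begin{proof}
Put $e_Q:=|Q|\sup_{W_Q^{**}}|f'|\le C$. Since $|f'|^2(1-|z|)dA$ is a Carleson measure with an absolute constant and $|f'|^2$ is subharmonic,
\begin{equation}\label{e2}
[e^2]\le C.
\end{equation}
Let $f_Q$ be the mean of $f$ over $Q$, and put $d_Q:=\sup_{W_Q^*}|f-f_Q|$. For $|Q|\le1/2$, Cauchy's theorem moves the integral of $(f-f(z_Q))\,dz/z$ from $Q$ to the other three sides of $S(Q)$. This gives $d_Q\le C\sum e_J|J|/|Q|$, the sum being over the arcs $J\subset Q$ that share an endpoint with $Q$. By the Cauchy--Schwarz inequality,
\[
d_Q^2|Q|\le C\sum_{J\subset Q}(|J|/|Q|)^{1/2}e_J^2|J|,
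\]
and so $[d^2]\le C$.

Let $\cS_0$ be the stopping family that starts with $\T$ and in which the children of $P$ are the maximal $Q\subset P$ with $|f_Q-f_P|>s/4$. Orthogonality of martingale differences gives $[\cS_0]\le Cs^{-2}$. The family $\cS_1:=\cS_0\cup\{Q:d_Q>s/4\}$ obeys the same bound.

The partition consists of functions of two kinds. First, for each $P\in\cS_1$ we take the sum of the $\eta_Q$ with $\pi_{\cS_1}(Q)=P$, $Q\ne P$. On its support $f$ is within $s/2$ of its mean over $\pi_{\cS_0}(P)$. Second, for each $P\in\cS_1$ we split $\eta_P$ by a standard partition of unity of the plane with mesh $c|P|/(1+e_P/s)$. The oscillation of $f$ on the support of each piece is at most $s$.

Let $\cS$ consist of $\cS_1$, the neighbors of its arcs, and $\partial\cS_1$. Then $[\cS]\le Cs^{-2}$. If $Q\notin\cS$, the box $W_Q$ meets only one support, which is determined by $\pi_\cS(Q)$, and we can take $b_Q=0$. If $Q\in\cS$, then $b_Q:=C\sum(1+e_{Q'}/s)^2$, summed over $Q$ and its neighbors, bounds both the derivatives and the number of supports meeting $W_Q$. Now \eqref{e2} and the bound $e_Q\le C$ finish the proof.
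\end{proof}

\section{Analytic Selection of Random Matrices}\label{s2}

\subsection{A Stopping Time Lemma}
In this subsection and the next one, $\vf_I$, $\cN(J)$ and $p$ are those of Lemma \ref{jones} for the family $\Lambda$ being constructed, with $L=2$.

\begin{lm}\label{stop}
There are absolute constants $c_0,c_1\in(0,1)$ such that the following holds for $0<t\le c_0/2$. One can construct a family $\Lambda\ni\T$ with $[\Lambda]\le2$, arc by arc in the order $\prec$, while being free to name, whenever an arc $J$ is admitted, any measurable set $\cE_J\subset\T$ with $|\cE_J|\le c_1|J|/\log(1/t)$. At the end there are zero-free analytic functions $\gamma_I$, $I\in\Lambda$, such that
\begin{enumerate}
\item $|\gamma_I|\le|\vf_I|\le1$; in particular $\sum|\gamma_I|\le2$, and Lemma \ref{jones}(4) holds for the $\gamma_I$;
\item $|\gamma_I|\ge c_0$ on $W_Q^*$ if $\pi_\Lambda(Q)=I$;
\item $|\gamma_I|\le t$ on $W_Q$ if $Q\subset\cE_I$.
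\end{enumerate}
\end{lm}

\begin{proof}
Let $\psi_J$ be the outer function of modulus $t^C$ on $\cE_J$ and $1$ elsewhere on $\T$. Here $C$ is so large that $|\psi_J|\le t$ on $W_Q$ for $Q\subset\cE_J$. If $c_1$ is small, then $\log(1/|\psi_J(z_J)|)\le1$.

Admit $\T$. When an arc $Q$ comes up, let $I$ be the smallest admitted arc containing it. We admit $Q$, as a child of $I$, if
\begin{equation}\label{rule}
\log\frac1{|\psi_I(z_Q)|}+\sum_{J\in\Lambda,\ |Q|<|J|\le|I|}\re\kappa_J(z_Q)>A,
\end{equation}
where $A$ is a large absolute constant.

Let $\Lambda_\nu$ consist of the admitted arcs of length at least $2^{-\nu}$. We show by induction that the children in $\Lambda_\nu$ of any $I$ have total length at most $|I|/2$; this gives $[\Lambda_\nu]\le2$. If it is known for $\nu-1$, then by \eqref{basic} the positive harmonic function
\[
v:=\log(1/|\psi_I|)+\sum_{J\in\Lambda_{\nu-1},\ |J|\le|I|}\re\kappa_J
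\]
has $v(z_I)\le C$. By Harnack's inequality $v\ge cA$ on $\overline W_Q$ for each child $Q\in\Lambda_\nu$. So \eqref{hall} completes the induction if $A$ is large.

Put $\gamma_I:=\psi_I\vf_I$. Only (2) needs a proof. If $\pi_\Lambda(Q)=I$, then \eqref{rule} fails, also for $Q=I$. Together with \eqref{basic} and Harnack's inequality, this gives $\log|\kappa_I^2/\gamma_I|\le C$ on $W_Q^*$. Since $|\kappa_I|\ge c$ there, (2) follows.
\end{proof}

\subsection{The Selection Principle}
The next statement replaces a union bound over infinitely many cells.

\begin{prop}\label{select}
Let $0<t\le c_0/2$, let a $\Xi$-tame cover be given, and let $\mathbf x$ be a random matrix. Suppose that for each cell and each list of fewer than $p$ possible values of $\mathbf x$ we are given an event, called failure, of probability at most $ct\,\Xi^{-2}$. Then there are $\Lambda$ and $\gamma_J$ as in Lemma \ref{stop}, and values $\mathbf x_J$, $J\in\Lambda$, with the following property. If $|\gamma_J|>t$ at some point of a cell, then $\mathbf x_J$ does not fail for this cell and the list $(\mathbf x_I)_{I\in\cN(J)}$.
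\end{prop}

\begin{proof}
When $J$ is admitted, its list is already known. Let $\cS$ be the family from the definition of tameness. The set $\{|\kappa_J|^2>t\}$ is covered by at most $C$ sets $S(I_i)$ with $|I_i|\le C|J|/\sqrt t$. Consider the arcs $I_i$ together with the arcs of $\cS$ contained in them. Their total length is at most $C\Xi|J|/\sqrt t$. Call such an arc $P$ bad if $\mathbf x$ fails for a cell meeting the region of $\pi_\cS(P)$. This has probability at most $ct/\Xi$.

The union of the bad arcs thus has expected measure at most $Cc\sqrt t\,|J|$, which is at most $c_1|J|/\log(1/t)$ for small $c$. Choose a value $\mathbf x_J$ for which the measure does not exceed this bound, and name the union as $\cE_J$. Suppose $z\in W_Q$ lies in a cell for which $\mathbf x_J$ fails. Then either $|\kappa_J(z)|^2\le t$ or $Q\subset\cE_J$. In both cases $|\gamma_J(z)|\le t$.
\end{proof}

\subsection{Gaussian Matrices}
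Let $k,\ell\le n$. Let $\Gamma$ be a $k\times n$ matrix with independent centered real Gaussian entries of variance $1/k$. Let $X$ be an $n\times\ell$ matrix with independent centered complex Gaussian entries of variance $1/n$. We write $\tau$ for the trace of an $n\times n$ matrix divided by $n$.

\begin{lm}\label{gauss}
Let $0<\theta\le1$. All operators below other than $\Gamma$ and $X$ are non-random.
\begin{enumerate}
\item If $|Y|\le1$ and $|Y|_2\le c\theta\sqrt k$, then $|Y^*(\Gamma^*\Gamma-\Id)Y|\le\theta$ outside an event of probability $Ce^{-c\theta^2k}$.
\item Let $A$ be $n\times n$ and $B$ be $n\times\ell$, with $|A|,|B|\le1$, and let $\ell\le c\theta^2n$. Then $|X^*AX-\tau(A)\Id|\le\theta$ and $|X^*B|\le\theta$ outside an event of probability $Ce^{-c\theta^2n}$.
\item Let $A:\C^n\to E$, $s_r(A)\ge\delta$ and $\ell\le r-\e n$. For every $n\times\ell$ matrix $B$ we have $s_\ell(A(X+B))\ge\delta\e/7$ outside an event of probability $e^{-\e n}$.
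\end{enumerate}
\end{lm}

\begin{proof}
For real $Y$ and $x\ge1$, the theorem of Koltchinskii and Lounici \cite{KL} bounds the norm in (1) by $C(|Y|\beta+\beta^2)$, where $\beta^2=(|Y|_2^2+x|Y|^2)/k$, with probability at least $1-e^{-x}$. Take $x=c\theta^2k$. For complex $Y$, apply this to the block row formed by its real and imaginary parts.

In (2), test both matrices on fixed unit vectors $u,v\in\C^\ell$. By the Hanson--Wright inequality \cite{RV} and the Gaussian tail bound, the results exceed $\theta/2$ in modulus with probability at most $Ce^{-c\theta^2n}$. It suffices to take $u,v$ in a $1/4$-net, which has at most $9^{2\ell}$ points.

For (3) we use a device from \cite{SST}. Let $Y$ be the $r\times\ell$ matrix obtained by projecting $X+B$ onto the span of the first $r$ right singular vectors of $A$. It suffices to show that $s_\ell(Y)\ge\e/7$. For a unit vector $v$ put
\[
h(v):=\langle(Y^*Y)^{-1}v,v\rangle^{-1}=\dist(Yv,Y(v^\perp))^2.
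\]
Given the restriction of $Y$ to $v^\perp$, this is the squared length of a shifted Gaussian vector of complex dimension $d=r-\ell+1\ge\e n$. The density of this vector is at most $(n/\pi)^d$. So $h(v)\le e^{-3}\e$ with probability at most $(e^{-3}\e n)^d/d!\le e^{-2\e n}$.

Now let $v$ be uniformly distributed and independent of $Y$. Suppose $s_\ell(Y)<\e/7$, and let $u$ be a corresponding singular vector. Then $h(v)\le2\e/49\le e^{-3}\e$ whenever $|\langle u,v\rangle|^2\ge\e/2$, which has probability $(1-\e/2)^{\ell-1}\ge e^{-\e n}$. Fubini's theorem gives (3).
\end{proof}

From now on we condition the matrices on the events $|\Gamma|\le C\sqrt{n/k}$ and $|X|\le C$. These have probability at least $1/2$, so the exceptional probabilities are at most doubled.

\section{The Case of Full Rank (Theorem \ref{rate})}\label{s3}

\subsection{Preliminaries}
We need Tolokonnikov's Lemma, cf.\ \cite{Nik}, in the following form.

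\begin{lm}\label{tol}
Let $G$, $F$ be bounded analytic operator functions with $GF=\Id$. There are bounded analytic $\Psi$, $\Theta$ such that $\Psi\Theta=\Id-FG$ and $\Theta\Psi=\Id$; hence $G\Psi=0$ and $\ker\Theta=\ran F$. One can require that $\Psi$ be isometric a.e.\ on $\T$ and $\|\Theta\|_\infty\le\|\Id-FG\|_\infty$. Alternatively, one can require that $\Theta$ be co-isometric a.e.\ on $\T$.
\end{lm}

\begin{proof}
By the Beurling--Lax--Halmos theorem, $(\Id-FG)H^2=\Psi H^2$ with $\Psi$ inner. The function $\Theta:=\Psi^*(\Id-FG)$ on $\T$ maps $H^2$ to $H^2$, so it is analytic, and the identities follow. For the alternative, pass to transposes.
\end{proof}

The main step is to make $F$ left invertible by adding $m$ rows.

\begin{prop}\label{rows}
Let $F\in H^\infty_{\C^n\to E}$ satisfy \eqref{C}, and let $\delta^{-C}\log2n\le m\le n$. There are $V\in H^\infty_{\C^n\to\C^m}$ with $\|V\|_\infty\le1$ and analytic $G$, $U$ such that
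\[
GF+UV\equiv\Id_n,\qquad\|G\|_\infty,\|U\|_\infty\le\exp(\delta^{-C}n/m).
\]
\end{prop}

The proof occupies the next three subsections.

\subsection{Set-Up}
Put $t:=c_0/2$, so that $p$ is an absolute constant, and put $k:=\lfloor m/p\rfloor$. Apply Lemma \ref{part} to $F/\sqrt n$, with the Hilbert--Schmidt norm and $s=c\delta^2\sqrt{k/n}$. We get a partition $\{\chi_j\}$ of cost at most
\[
L:=C\delta^{-4}n/k.
\]
Let $A_j$ be a value of $F$ on $\supp\chi_j$, so that $|F-A_j|_2\le c\delta^2\sqrt k$ there. Put
\begin{align*}
R_j&:=\Id-A_j^\dagger F=A_j^\dagger(A_j-F),\\
D_j&:=A_j^\dagger-F^\dagger=A_j^\dagger(F-A_j)F^\dagger+(A_j^*A_j)^{-1}(A_j-F)^*(\Id-FF^\dagger).
\end{align*}
The function $R_j$ is analytic, and $R_j=-D_jF$. On $\supp\chi_j$ we have
\[
|R_j|,|D_j|\le2/\delta,\qquad|R_j|_2\le c\delta\sqrt k,\qquad|D_j|_2\le2c\sqrt k.
\]
We want the following inequalities to hold at points of $\supp\chi_j$:
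\begin{equation}\label{good}
|R_j(\Id-\Gamma^*\Gamma)R_j|\le1/4,\qquad|R_j\Gamma^*|\le4/\delta,\qquad|\Gamma D_j|\le4/\delta.
\end{equation}
At a fixed point they hold with $1/8$, $3/\delta$, $3/\delta$ on the right, outside an event of probability $Ce^{-c\delta^4k}$. To see this, apply Lemma \ref{gauss}(1) to $Y=(\delta/3)[R_j,R_j^*]$ with $\theta=\delta^2/72$, and to $Y=(\delta/2)(D_jD_j^*)^{1/2}$ with $\theta=1$.

Apply Lemma \ref{part} once more, now with $s=c\delta^2n^{-3/2}$, and take as cells the intersections of the new supports with the sets $\supp\chi_j$. Since $|\Gamma|^2\le Cn$, the stronger inequalities at one point of a cell imply \eqref{good} on the whole cell. The cover is $(n/\delta)^C$-tame. By the assumption on $m$, Proposition \ref{select} applies, failure being the violation of \eqref{good} somewhere in the cell. It gives $\Lambda$, functions $\gamma_I$ and matrices $\Gamma_I$.

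Let $\{\rho_I\}$ be the partition \eqref{rho} for $\Lambda$. Its cost is at most $C$, and $|\gamma_I|\ge c_0>t$ on $\supp\rho_I$. Thus \eqref{good} holds with $\Gamma=\Gamma_I$ on
\[
\Omega_{jI}:=\supp\chi_j\cap\supp\rho_I.
\]

Color $\Lambda$ as in Lemma \ref{jones}(4), and let $\nu(I)\in\{1,\dots,p\}$ be the color of $I$. Define $V:=(V^1,\dots,V^p)$, with values acting from $\C^n$ to $(\C^k)^p\subset\C^m$, by
\[
V^\nu:=\mu\sum_{\nu(I)=\nu}\gamma_I^N\Gamma_I,\qquad\mu:=c\sqrt{k/n},\qquad N:=\Bigl\lceil C\log\frac n{k\delta}\Bigr\rceil.
\]
Then $\|V\|_\infty\le1$. For $y=(y^1,\dots,y^p)\in(\C^k)^p$ put $y_I:=\mu^{-1}\gamma_I^{-N}y^{\nu(I)}$, and similarly put $\wt\Gamma_I:=\mu^{-1}\gamma_I^{-N}V^{\nu(I)}$. On $\supp\rho_I$ all other functions of color $\nu(I)$ have modulus at most $c_0/2$. Therefore
\begin{equation}\label{close}
|\wt\Gamma_I-\Gamma_I|\le C2^{-N}\sqrt{n/k}\le\delta^2/32\qquad\text{on }\supp\rho_I.
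\end{equation}
We have to find a left inverse of the column $\wt F:=(F,V)$, whose values act from $\C^n$ to $\wt E:=E\oplus(\C^k)^p$.

\subsection{Local Left Inverses}
On $\Omega_{jI}$ define $T_{jI}:\wt E\to\wt E\oplus\C^k$ by
\[
T_{jI}(x,y):=(x,\ y,\ y_I-\wt\Gamma_IA_j^\dagger x).
\]
Then $T_{jI}\wt F=(F,V,\wt\Gamma_IR_j)$. This has norm at most $C/\delta$, by \eqref{good}, \eqref{close} and the identity $R_j=-D_jF$. The key formula is
\[
S_{jI}:=(\Id+R_j)A_j^\dagger F+R_j\Gamma_I^*\,\wt\Gamma_IR_j=\Id-R_j(\Id-\Gamma_I^*\wt\Gamma_I)R_j.
\]
By \eqref{good} and \eqref{close}, $|S_{jI}-\Id|\le1/2$. So
\[
H_{jI}(x,y,v):=S_{jI}^{-1}\bigl((\Id+R_j)A_j^\dagger x+R_j\Gamma_I^*v\bigr)
\]
is a left inverse of $T_{jI}\wt F$ of norm at most $C\delta^{-2}$. Put
\[
G_{jI}:=H_{jI}T_{jI},\qquad Z_{jI}:=T_{jI}(\Id-\wt FG_{jI})=(\Id-T_{jI}\wt FH_{jI})T_{jI}.
\]
These functions are analytic in a neighborhood of $\Omega_{jI}$, and $G_{jI}\wt F=\Id$, $Z_{jI}\wt F=0$. The two expressions for $Z_{jI}$ give, for $\xi\in\wt E$,
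\[
\inf_{h\in\C^n}|T_{jI}(\xi-\wt Fh)|\le|Z_{jI}\xi|\le C\delta^{-3}\inf_{h\in\C^n}|T_{jI}(\xi-\wt Fh)|.
\]
Moreover $|\xi|\le|T_{jI}\xi|\le(n/k\delta)^C|\xi|$. Hence, for a suitable $M=(n/k\delta)^C$,
\begin{equation}\label{coarse}
|G_{jI}|\le M,\qquad\dist(\xi,\ran\wt F)\le|Z_{jI}\xi|\le M\dist(\xi,\ran\wt F).
\end{equation}
There is a better comparison when only $j$ changes. On $\Omega_{jI}\cap\Omega_{iI}$ we have $|\wt\Gamma_I(A_j^\dagger-A_i^\dagger)|=|\wt\Gamma_I(D_j-D_i)|\le9/\delta$. So $|T_{jI}\xi|\le(10/\delta)|T_{iI}\xi|$, and
\begin{equation}\label{fine}
|Z_{jI}\xi|\le C\delta^{-4}|Z_{iI}\xi|.
\end{equation}

\subsection{Main Estimate}
By the Fuhrmann--Vasyunin Theorem, $\wt F$ has some bounded analytic left inverse; its norm will play no role. Take $\Psi$, $\Theta$ from Lemma \ref{tol}, with $\Theta$ co-isometric on $\T$ and $\ker\Theta=\ran\wt F$. We claim that
\begin{equation}\label{mainest}
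|\Theta(z)^\dagger|\le M_1:=\exp(\delta^{-C}n/k)\qquad\forall z\in\D.
\end{equation}
As in \cite{BR}, this comes from a maximum principle for holomorphic sections. We obtain the latter by Richberg's method \cite{Ric} of gluing subharmonic functions.

Fix a unit vector $e$, and put $g:=\Psi e$ and
\[
d(z):=\dist(g(z),\ran\wt F(z))=|\Theta(z)^\dagger e|.
\]
This function is positive and bounded. Since $\wt F$ has finitely many columns, it has radial limits in norm, and it is uniformly bounded below. So $d$ has radial limit $1$ a.e.\ on $\T$. Put
\[
\Phi(z):=\max_{(j,I):\ z\in\Omega_{jI}}\bigl(\log|Z_{jI}(z)g(z)|+\alpha\chi_j(z)+\beta\rho_I(z)\bigr),
\]
where $\alpha:=C\log(1/\delta)$ and $\beta:=C\log M$.

At each point some $\chi_i$ and some $\rho_J$ are at least $1/C_0$. Take the constants in $\alpha$, $\beta$ large. If $\chi_j(z)<1/(2C_0)$, then replacing $j$ by $i$ increases the expression in the maximum, by \eqref{fine}. If $\rho_I(z)<1/(2C_0)$, then replacing $I$ by $J$ increases it, by \eqref{coarse}. So the maximum is attained only at pairs with $\chi_j(z),\rho_I(z)\ge1/(2C_0)$. It follows that near any point $z_0$ the function $\Phi$ is the maximum over the fixed finite set of pairs with $\chi_j(z_0)\rho_I(z_0)>0$.

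By Lemma \ref{jones}(3) there is a continuous $u$ such that
\[
\Delta u\ge\alpha\sum_j|\Delta\chi_j|+\beta\sum_I|\Delta\rho_I|,\qquad-C(\alpha L+\beta)\le u\le0.
\]
Each $\log|Z_{jI}g|$ is subharmonic, so $\Phi+u$ is subharmonic in $\D$. By \eqref{coarse},
\[
\log d\le\Phi\le\log d+\log M+\alpha+\beta.
\]
Thus $\Phi+u$ is bounded above, and its radial upper limits are at most $\log M+\alpha+\beta$ a.e. The same bound then holds in $\D$. Therefore $\log d\le C(\alpha L+\beta)\le\delta^{-C}n/k$, which is \eqref{mainest}.

It remains to solve a $\db$-equation. The smooth function $G^0:=\sum_{j,I}\chi_j\rho_IG_{jI}$ satisfies $G^0\wt F=\Id$ and $|G^0|\le M$. Since $(\db G^0)\wt F=0$, we have $\db G^0=\omega\Theta$ with $\omega:=(\db G^0)\Theta^\dagger$. On $W_Q$ we have $|\omega|\le MM_1b_Q/|Q|$, where $[b]\le CL$. Lemma \ref{jones}(2) gives $w$ with $\db w=\omega$ and $|w|\le CLMM_1$. Then $[G,U]:=G^0-w\Theta$ is an analytic left inverse of $\wt F$ with the required bound. Proposition \ref{rows} is proved.\hfill\qed

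\subsection{Splitting Off a Small Block}
To get \eqref{B1} we must find room for the added rows inside $F$ itself.

\begin{lm}\label{block}
Let $F\in H^\infty_{\C^n\to E}$ satisfy \eqref{C}, let $n\ge\delta^{-C}$, and let $1\le m\le\delta^Cn$. Then $G_0FX_0\equiv\Id_m$ for some analytic $G_0$, $X_0$ of norm at most $\delta^{-C}$.
\end{lm}

\begin{proof}
We first find an analytic $B$ with $\tau(BF)\equiv1$. Apply Lemma \ref{part} to $F/\sqrt n$ with $s=\delta/2$, and let $A_j$ be a value of $F$ on $\supp\chi_j$. There $|\tau(A_j^\dagger F)-1|\le1/2$. So the function
\[
B^0:=\sum_j\chi_jA_j^\dagger/\tau(A_j^\dagger F)
\]
satisfies $\tau(B^0F)=1$ and $|B^0|\le2/\delta$. By Lemma \ref{jones}(2) we can solve
\[
\db w=B^0\otimes\db B^0-\db B^0\otimes B^0,\qquad|w|\le C\delta^{-4},
\]
in the antisymmetric part of the projective tensor square of the space of operators $E\to\C^n$. Let $w_F$ be the result of applying the functional $\tau(\,\cdot\,F)$ to the second factor of $w$. Then $\db w_F=-\db B^0$, and $\tau(w_FF)=0$ by antisymmetry. So $B:=B^0+w_F$ is as required, and $\|B\|_\infty\le C\delta^{-4}$.

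Put $A:=BF$, $a:=\|A\|_\infty\ge1$ and $t:=c/a$. Take as cells the supports given by Lemma \ref{part} for $A/(a\sqrt n)$ and $s=ct/\sqrt n$. Say that the Gaussian $n\times m$ matrix $X$ fails for a cell and a list $(X_i)$ if one of the numbers
\[
|X^*AX-\Id|,\qquad|X^*AX_i|,\qquad|X_i^*AX|
\]
exceeds $ta$ somewhere in the cell. By Lemma \ref{gauss}(2), applied at one point of the cell, this has probability at most $Cpe^{-ct^2n}$. Since $n\ge\delta^{-C}$, Proposition \ref{select} applies and gives $\gamma_I$ and $X_I$.

The $\ell^2$ norm of $(\gamma_I^4(z))_I$ lies between $c_0^4$ and $2$. The Corona Theorem for a single column gives analytic $g_I$ with $\sum g_I\gamma_I^4=1$ and $|g_I|\le C$. This constant does not depend on $t$. Put $X_0:=\sum\gamma_I^2X_I$ and $Y:=\sum g_I\gamma_I^2X_I^*$. Both are bounded by $C$, and
\[
YAX_0-\Id=\sum_{I,J}g_I\gamma_I^2\gamma_J^2\,\bigl(X_I^*AX_J-1_{I=J}\Id\bigr).
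\]
Fix $z$. If $|\gamma_I(z)|,|\gamma_J(z)|>t$, then $I=J$ or one of the arcs is in the list of the other, so the bracket has norm at most $ta$. For the remaining pairs it has norm at most $Ca$, and the sum of $|\gamma_I\gamma_J|^2$ over them is at most $8t$. Hence $|YAX_0-\Id|\le Cta\le1/2$. Take $G_0:=(YAX_0)^{-1}YB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
A solution of \eqref{B1} for some $\ell$ gives one for any smaller $\ell$. So, at the price of enlarging the exponents in the statement, we may assume that $m\le\delta^Cn$ as in Lemma \ref{block}, and in particular $m\le n/2$.

Take $G_0$, $X_0$ from that lemma. Lemma \ref{tol}, applied to the identity $(G_0F)X_0=\Id_m$, gives an inner $n\times(n-m)$ matrix $\Psi$ with $G_0F\Psi=0$ and with a left inverse of norm at most $\delta^{-C}$. Thus $F\Psi$ satisfies \eqref{C} with $\delta^C$ in place of $\delta$. Proposition \ref{rows} gives $G_1F\Psi+UV=\Id_{n-m}$. Put
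\[
X:=\Psi+X_0V,\qquad G:=G_1(\Id-FX_0G_0)+UG_0.
\]
Then $G_0FX=V$ and $(\Id-FX_0G_0)FX=F\Psi$. Hence $GFX=\Id_{n-m}$, and the norms are as claimed.
\end{proof}

\section{Proof of the Main Result (Theorem \ref{main})}

For finite $r$ we pass from \eqref{C1} to \eqref{C} in two steps.

\subsection{Reducing the Number of Columns}

\begin{prop}\label{reduce}
Let $F$ satisfy \eqref{C1} with $1\le r<\infty$, and let $\ell:=\lceil(1-\e)r\rceil$. There are $K=K(\delta,\e)$, an integer $n\in[r,Kr]$, and $X\in H^\infty_{\C^n\to E_*}$ such that $\|X\|_\infty\le1$ and $s_\ell(FX)\ge1/K$ in $\D$.
\end{prop}

\begin{proof}
For each $\lambda\in\D$ choose an isometry $Y_\lambda:\C^r\to E_*$ with $s_r(F(\lambda)Y_\lambda)\ge\delta/2$. Write $Y_I:=Y_{z_I}$, and let $\eta>0$ be small. Call $Q\subset I$ \emph{$I$-rough} if the Hilbert--Schmidt oscillation of $FY_I$ on $W_Q^*$ exceeds $\eta\sqrt{\e r}$. By \eqref{e2} for $FY_I/\sqrt r$, the $I$-rough arcs have Carleson constant at most $C/(\e\eta^2)$. Call $Q\subset I$ \emph{$I$-bad} if it is not $I$-rough and $s_\ell(FY_I)<\eta$ somewhere in $W_Q$.

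Let $d:=r-\ell+1>\e r$. If $Q$ is $I$-bad, then throughout $W_Q^*$ the squares of the $d$ smallest singular values of $FY_I$ have sum at most $4d\eta^2$. Their product is then at most $(2\eta)^{2d}$. So the non-negative superharmonic function
\[
v:=-\frac1{2r}\log\det(Y_I^*F^*FY_I)
\]
is at least $\e\log(1/2\eta)$ on $W_Q^*$, whereas $v(z_I)\le\log(2/\delta)$. By \eqref{hall} we can fix $\eta=\eta(\delta,\e)$ so that the union of the $I$-bad arcs may be named as $\cE_I$ in Lemma \ref{stop}, with $t=c_0/2$. We get $\Lambda$ and $\gamma_I$. By (2) and (3) of that lemma, no arc $Q$ is $\pi_\Lambda(Q)$-bad.

Let $\mathcal R$ be the family of arcs $Q$ that are $\pi_\Lambda(Q)$-rough. Since $[\Lambda]\le2$, we have $[\mathcal R]\le C/(\e\eta^2)$. If $Q\notin\mathcal R$ and $I=\pi_\Lambda(Q)$, then
\[
|\gamma_I|\ge c_0,\qquad s_\ell(FY_I)\ge\eta\qquad\text{on }W_Q.
\]
For $Q\in\mathcal R$ choose $\lceil C\delta^{-2}\rceil$ points $\lambda$ so that the values $F(\lambda)$ form a $\delta/4$-net of $F(W_Q)$ in the operator norm. Let $Y_Q'$ be the block row of the corresponding $Y_\lambda$. With the functions $\vf_Q$ of Lemma \ref{jones} for $\mathcal R$, we have
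\[
|\vf_Q|\ge c,\qquad s_\ell(FY_Q')\ge\delta/4\qquad\text{on }W_Q.
\]

Color $\Lambda$ and $\mathcal R$ by Lemma \ref{jones}(4), with thresholds $c_0/2$ and $c/2$ respectively. The number of colors depends only on $\delta$ and $\e$. For each color form the sum $\sum\gamma_I^NY_I$ or $\sum\vf_Q^NY_Q'$ over the arcs of that color, and let $X$ be the block row of all these sums. At each point one of the blocks equals $\gamma_I^N(Y_I+O(2^{-N}))$ or $\vf_Q^N(Y_Q'+O(2^{-N}))$, with $I$ or $Q$ as in the last two displays and with constants depending only on $\delta$, $\e$. Fix $N=N(\delta,\e)$ large and normalize $X$.
\end{proof}

\subsection{Reaching the Carleson Condition}

\begin{prop}\label{extract}
Let $F\in H^\infty_{\C^n\to E}$ satisfy \eqref{C1}, let $n\ge(\delta\e)^{-C}$, and let $1\le\ell\le r-\e n$. There is $X\in H^\infty_{\C^\ell\to\C^n}$ such that $\|X\|_\infty\le1$ and $s_\ell(FX)\ge(\delta\e)^C$ in $\D$.
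\end{prop}

\begin{proof}
Put $t:=c_0/2$ and $q:=2^{1/(p+1)}$, which are absolute constants, and put $N:=\lceil C\log(1/\delta\e)\rceil$. Take as cells the supports given by Lemma \ref{part} for $F/\sqrt n$ and $s=c\delta\e t^N/\sqrt n$. Say that the Gaussian $n\times\ell$ matrix $\mathbf x$ fails for a cell and a list $(X_i)$ if
\[
s_\ell\Bigl(F(z)\bigl(\mathbf x+\sum_i\lambda_iX_i\bigr)\Bigr)<\delta\e/10
\]
for some $z$ in the cell and some $|\lambda_i|\le t^{-N}$. To exclude this, it is enough to have the lower bound $\delta\e/7$ at one point of the cell and for a net of $(\delta\e)^{-C}$ vectors $(\lambda_i)$. By Lemma \ref{gauss}(3), failure has probability at most $(\delta\e)^{-C}e^{-\e n}$. So Proposition \ref{select} gives $\gamma_I$ and $X_I$. Put $X:=\sum\gamma_I^NX_I$; then $\|X\|_\infty\le C$.

Fix $z$. At most $p$ of the numbers $|\gamma_I(z)|$ exceed $t$, and one of them is at least $2t$. One of the $p+1$ intervals $(tq^i,tq^{i+1}]$, $0\le i\le p$, contains none of them; call it $(\theta/q,\theta]$. The set of arcs with $|\gamma_I(z)|>\theta$ is finite and non-empty. If $J$ is its last element, all the others lie in $\cN(J)$. The arcs outside this set contribute at most $C(\theta/q)^{N-1}$ to $X(z)$. Hence
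\[
s_\ell(F(z)X(z))\ge\theta^N\delta\e/10-C(\theta/q)^{N-1}\ge t^N\delta\e/20
\]
by the choice of $N$. It remains to normalize $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r<\infty$]
Put $\ell_1:=\lceil(1-\e/3)r\rceil$ and $m:=\lfloor\e r/3\rfloor$. By Proposition \ref{reduce} there is a contractive $X_1$ with $n\in[r,K_1r]$ columns and $s_{\ell_1}(FX_1)\ge1/K_1$, where $K_1=K_1(\delta,\e)\ge2$. For large $r$ we have $m\ge\e n/(6K_1)$. So Proposition \ref{extract} gives a contractive $X_2$ with $\ell_1-m$ columns such that $FX_1X_2$ satisfies \eqref{C}, with a constant depending only on $\delta$ and $\e$. For large $r$, Theorem \ref{rate} applies to this function and this $m$. It gives \eqref{B1} with $\ell=\ell_1-2m\ge(1-\e)r$ and with a bound depending only on $\delta$ and $\e$.
\end{proof}

\subsection{The Case $r=\infty$}
This case is simpler. We use Uchiyama's theorem, see \cite{Rut}: if $f_j\in H^\infty$ and $\delta\le\sup_j|f_j|\le1$ in $\D$, then $\sum g_jf_j=1$ for some analytic $g_j$ with $\sum|g_j|\le K(\delta)$. It can also be obtained by applying Proposition \ref{reduce} with $r=1$ to $F=\operatorname{diag}(f_j)$, and then the Corona Theorem for a single column to the entries of $FX$.

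Split the positive integers into infinitely many infinite classes. Choose points $\lambda_j\in\D$ so that those of each class are dense. Let $\theta>0$ be small. We choose inductively unit vectors $x_j\in E_*$, $y_j\in E$ such that
\[
\langle F(\lambda_j)x_j,y_j\rangle\ge\delta/2,\qquad\sum_{i<j}\bigl(|\langle x_i,x_j\rangle|+|\langle y_i,y_j\rangle|\bigr)\le2^{-j},\qquad|\psi_j(\lambda_j)|\ge1/2.
\]
Here $\psi_j$ is the outer function of modulus $\min(1,2^{-j}\theta/h_j)$ on $\T$, and
\[
h_j:=\sum_{i<j}\bigl(|\langle Fx_j,y_i\rangle|+|\langle Fx_i,y_j\rangle|\bigr).
\]
The choice is possible. Since $s_\infty(F(\lambda_j))\ge\delta$, there is a weakly null sequence of pairs satisfying the first inequality, and along it $h_j\to0$ boundedly a.e.\ on $\T$.

The off-diagonal part of the matrix $(\psi_i\psi_j\langle Fx_j,y_i\rangle)$ has norm at most $\theta$ in $\D$. Its diagonal entries $f_j$ satisfy $\|f_j\|_\infty\le1$ and $|f_j(\lambda_j)|\ge\delta/8$. By equicontinuity, the supremum of $|f_j|$ over each class is at least $\delta/8$ everywhere. Solve $\sum g_jf_j=1$ in each class with $\sum|g_j|\le K:=K(\delta/8)$, and factor $g_j=u_jv_j$ in $H^\infty$ with $|u_j|=|v_j|$ on $\T$. Indexing coordinates by the classes $\sigma$, put
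\[
Xe_\sigma:=\sum_{j\in\sigma}u_j\psi_jx_j,\qquad(Gy)_\sigma:=\sum_{j\in\sigma}v_j\psi_j\langle y,y_j\rangle.
\]
Then $\|X\|_\infty,\|G\|_\infty\le C\sqrt K$ and $\|GFX-\Id\|_\infty\le K\theta$. Take $\theta=1/(2K)$ and replace $G$ by $(GFX)^{-1}G$. Theorem \ref{main} is proved.\hfill\qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{pert}]
If $n$ is bounded in terms of $\delta$ and $\e$, take $F_\eta=F$ and use the Fuhrmann--Vasyunin Theorem. So let $n$ be large. Take $\Psi$ and a co-inner $\Theta$ for $F$ from Lemma \ref{tol}. The matrix $[F,\Psi]$ is invertible, and $\Theta$ consists of the last $d$ rows of its inverse. Jacobi's identity for complementary minors gives
\[
\det(\Theta\Theta^*)\,|\det[F,\Psi]|^2=\det(F^*F).
\]
Hence $|\det[F,\Psi]|\le1$ on $\T$, and so in $\D$. It follows that $\det(\Theta\Theta^*)\ge\delta^{2n}\ge\delta^{2d/\e}$, and therefore $s_{\lceil d/2\rceil}(\Theta)\ge\delta^{2/\e}$ in $\D$.

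Let $m:=\min(n,\lfloor d/4\rfloor)$. Theorem \ref{main} gives $Y\Theta X=\Id_m$ with $\|X\|_\infty\le1$ and $\|Y\|_\infty\le K(\delta,\e)$. Take $G$, $U$, $V$ from Proposition \ref{rows}, and put $F_\eta:=F+\eta XV$. Then $Y\Theta F_\eta=\eta V$, so
\[
G_\eta:=G(\Id-XY\Theta)+\eta^{-1}UY\Theta
\]
satisfies $G_\eta F_\eta=GF+UV=\Id_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
If $F_1,\dots,F_k$ lie in a proper two-sided ideal, so does their direct sum, transferred to $E$ by a unitary operator $E^k\to E$. By Theorem \ref{main}, $\inf_z\max_is_\infty(F_i(z))=0$. So the sets $\{z:s_\infty(F(z))<\eta\}$, with $F$ in the ideal and $\eta>0$, belong to one ultrafilter $\mathcal U$. The set in the statement is then a proper two-sided ideal containing the given one.
\end{proof}

\section{Necessity of the Loss of Rank (Proposition \ref{lower})}

For $m=0$ exponential lower bounds are due to Treil \cite{Tr2}. We use an explicit inner function that serves for all $m$.

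Put $a:=3\delta\le1/4$, $b:=\sqrt{1-a^2}$ and $w_j:=z^{4^{n-j}}$. For $x\in\C^n$ define $u_0:=0$,
\[
u_j:=aw_ju_{j-1}+bx_j,\qquad y_j:=-bw_ju_{j-1}+ax_j\qquad(1\le j\le n),
\]
and $F(z)x:=(y_1,\dots,y_n,u_n)$. Then $|Fx|^2=|x|^2-\sum(1-|w_j|^2)|u_{j-1}|^2$, so $F$ is inner. Inverting the rotation, we get
\[
w_ju_{j-1}=au_j-by_j,\qquad x_j=bu_j+ay_j.
\]
Fix $z$, and let $i$ be the last index with $|w_i|<\sqrt a$, or $i=0$ if there is none. For $j<i$ we have $|w_j|\le a^2$, so $|u_j|\le a|u_{j-1}|+|y_j|/a$. For $j>i$ we have $|u_{j-1}|\le\sqrt a\,|u_j|+|y_j|/\sqrt a$. Iterating the first inequality from $u_0$ and the second from $u_n$ gives $|u|\le(2/a)|Fx|$. Hence $|x|\le(3/a)|Fx|$, which is \eqref{C}.

Now let $\rank(GF-\Id)\le m$. On $\T$ we have
\[
G=F^*+(GF-\Id)F^*+G(\Id-FF^*),
\]
and the last two terms have total rank at most $m+1$. So at most $m+1$ singular values of $G$ exceed $1$. Since $GF$ fixes a non-zero vector, $\|G\|_\infty\ge1$. Thus $|\wedge^{n-m}G|\le\|G\|_\infty^{m+1}$ on $\T$, and so at $0$.

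The singular values of $F(0)$ are $1,a,\dots,a$, and $G(0)F(0)$ is the identity on a subspace of dimension $n-m$. Therefore
\[
1\le|\wedge^{n-m}G(0)|\;|\wedge^{n-m}F(0)|\le\|G\|_\infty^{m+1}a^{n-m-1},
\]
which is the required estimate.\hfill\qed

\end{document}
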